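# A Short Proof for Near-Optimal Deterministic Vertex-Failure Connectivity Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex-failure connectivity oracle preprocesses a graph $G$, receives a set $D$ of $d\le d_\star$ failed vertices, and then answers connectivity queries in $G\setminus D$. Long and Saranurak gave a deterministic oracle with $O(m\log^* n)$ space, $\hat O(m)+\tilde O(md_\star)$ preprocessing time, $\hat O(d^2)$ update time and $O(d)$ query time. Later work simplified one half of their proof, the construction of a low degree hierarchy, and kept the other half, the data structure built on it.

We replace both halves. Our hierarchy is the heavy-light decomposition of one depth-first search tree. Our data structure is a table filled by greedy walks around cyclically ordered neighbor lists. The proof is self-contained apart from textbook data structures.

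## 1 Introduction

The *vertex-failure connectivity oracle* problem asks how quickly connectivity can be recomputed when a few vertices of a known graph fail. The oracle first preprocesses an undirected graph $G$ with $n$ vertices and $m$ edges, together with a bound $d_\star$. An *update* then specifies a set $D$ of $d\le d_\star$ vertices. Each later *query* names two vertices outside $D$ and asks whether they are connected in $G\setminus D$. We write $\tilde O$ and $\hat O$ to suppress factors of $\mathrm{polylog}(n)$ and $n^{o(1)}$, respectively.

Duan and Pettie [DP10, DP20] gave the first oracles for general $d_\star$. Long and Saranurak [LS22] then obtained deterministic bounds that are all optimal up to $n^{o(1)}$ factors under standard conjectures, with preprocessing optimal among combinatorial algorithms. Their proof has two halves.

1. They construct a *low degree hierarchy* using vertex expander decomposition, the cut-matching game and approximate maximum flow.
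2. They build a data structure on the hierarchy. It uses a segmentation hierarchy for each neighbor list, tags with monotone witnesses, repairing edges, and a Borůvka process supported by two- and three-dimensional range counting.

Long and Wang [LW24] simplified the first half. Bhattacharya, Farokhnejad, Saranurak and Wang [BFSW26] reduced it to repeated calls to a greedy Steiner forest algorithm, which gives the simplest earlier route to a near-optimal oracle that we know. Both papers invoke the second half of [LS22] to obtain that oracle. Kosinas [Kos23] avoids both halves, at the price of $\tilde O(md_\star)$ space and $\tilde O(d^4)$ update time.

We give a short proof of the main theorem of [LS22, Theorem 1.1], without the $\hat O(m)$ term in its preprocessing time.

**Theorem 1.1.** *Connectivity under vertex failures admits a deterministic oracle with space $O(m\log^* n)$, preprocessing time $\tilde O(md_\star)$, update time $\hat O(d^2)$ and query time $O(d)$.*

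As in [LS22], any slowly growing function can take the place of $\log^* n$. One can also replace $m$ by $\min\{m,n(d_\star+1)\}$ after $O(m)$ extra preprocessing. Indeed, [NI92] finds in linear time a spanning subgraph with at most $n(d_\star+1)$ edges that has the same components as $G$ after any deletion of at most $d_\star$ vertices.

Theorem 6.1 states the full tradeoff, and Table 1 lists three of its cases.

| | Space | Preprocessing | Update |
|---|---|---|---|
| [DP20] | $O(md_\star\log n)$ | $O(mn\log n)$ | $O(d^3\log^3 n)$ |
| [LS22] | $O(m\log^* n)$ | $\hat O(m)+\tilde O(md_\star)$ | $\hat O(d^2)$ |
| [Kos23] | $O(md_\star\log n)$ | $O(md_\star\log n)$ | $O(d^4\log n)$ |
| [LW24] | $O(m\log^3 n)$ | $\hat O(m)+\tilde O(md_\star)$ | $\tilde O(d^2)$ |
| [BFSW26] | $O(m\log^3 n)$ | $O(md_\star\log^3 n)$ | $O(d^2\log^3 n\log^4(d\log n))$ |
| **This paper** | $O(m\log^* n)$ | $\tilde O(md_\star)$ | $\hat O(d^2)$ |
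| **This paper** | $O(m\log^2 n)$ | $O(md_\star\log^3 n)$ | $O(d^2\log^3 n\log(2d))$ |
| **This paper** | $O(m)$ | $O(md_\star\log n)$ | $O(d^2n^{\epsilon})$ |

*Table 1: Deterministic oracles with $O(d)$ query time. Here $\epsilon>0$ is any constant.*

**Technical Highlights.** To our knowledge, two ingredients are new. The first is the observation that a depth-first search (DFS) tree already contains a low degree hierarchy, so no Steiner forest has to be computed. The second is the cyclic walk of Definition 5.2. Its one property, Lemma 5.4, does the work of the segmentation hierarchies, witnesses and repairing edges. The update becomes two merging loops that need only one-dimensional range sums.

**Related work.** The following ideas are borrowed.

- From [DP10, DP20] we take the framework: replace a connected subgraph by artificial edges among its neighbors, count those edges, subtract the ones invalidated by failures, and answer a query by scanning a neighbor list.
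- Giving a pair an owner, so that the owner can be found from the failed vertices, appears in the Monte Carlo oracle of [DP20] and deterministically in [LS22]. Binary search on edge counts, and saving space through a large branching factor, follow [LS22].
- Describing the components of a damaged DFS tree by intervals, and locating them with level ancestors, is as in [Kos23].
- Heavy-light decomposition is due to Sleator and Tarjan [ST83]. Baswana, Gupta and Tulsyan [BGT19] applied it to a DFS tree for fault-tolerant DFS.

Update times independent of $n$ are studied in [LLPSW26]. The lower bounds and expander decompositions in [LS22] are separate results, which we neither use nor reprove.

**Organization.** Section 2 outlines the proof and Section 3 fixes notation. Sections 4 and 5 describe the preprocessing. Section 6 gives the update and query algorithms and proves Theorem 1.1. Section 7 lists open problems.

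## 2 Technical Overview

### 2.1 Low Degree Hierarchy via Depth-First Search

Call a subtree of a DFS tree *light* if it is at least $b$ times smaller than its parent's subtree. Failures may break the tree into many pieces, but all except $bd$ of them are entire light subtrees. The exceptional pieces form $O(bd)$ intervals in preorder.

A DFS tree has no cross edges. So a piece that is an entire light subtree is adjacent only to failed vertices and to these intervals, and we can replace it by a hyperedge on its neighbors. Each vertex lies in at most $\log_b n$ light subtrees, so all such hyperedges can be prepared in advance.

### 2.2 The Oracle via Cyclic Walks

Cut the intervals into *blocks*, the nodes of a fixed $b$-ary segment tree. Suppose each hyperedge linked each block it meets to its next $d_\star+1$ elements in cyclic order. After any failures, its surviving blocks would still be joined in a cycle. This costs a factor $d_\star$ in space.

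To save that factor, a hyperedge stops linking a block as soon as it creates one new link, and it becomes the *owner* of that link. A gap in its cycle can now occur only where it owns a link from a surviving block to a failed vertex. There are few such block-vertex pairs, so we inspect them all. The gaps cut the cycle into arcs, and the inspection reveals the last block of every arc. Joining these blocks to one another reconnects the hyperedge. We never need to find the other side of a gap.

## 3 Preliminaries

We use a word RAM with $\Theta(\log n)$-bit words and measure space in words. We assume that $G$ is simple and $n=O(m)$; otherwise read $m+n$ for $m$.

Add a new vertex adjacent to all others, and include it in every failure set. This leaves $G\setminus D$ unchanged. It increases $n$, $d$ and $d_\star$ by one, and $m$ by a constant factor. From now on all symbols refer to the enlarged graph.

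Let $T$ be a DFS tree rooted at the new vertex, and name the vertices $0,\dots,n-1$ in preorder. Every vertex counts as its own ancestor and descendant. The set $T_v$ of descendants of $v$ is an interval of integers. Every edge of $G$ joins a vertex to one of its ancestors [Tar72].

Fix an integer $2\le b\le n$ and put $h=\lceil\log_b n\rceil$. We use two standard data structures.

- A *sum tree* is a balanced search tree on weighted keys, augmented with subtree sums. It takes linear space. In logarithmic time it supports insertion, deletion, predecessor search, and summing the weights in a key range.
- A *level ancestor* structure on $T$ takes $O(n)$ space and construction time. It returns the ancestor of a given vertex at a given depth in $O(1)$ time [BF04].

## 4 The Low Degree Hierarchy

### 4.1 Construction

**Definition 4.1.** A vertex $v$ with parent $p$ is *light* if $|T_v|\le |T_p|/b$, and *heavy* otherwise. For light $v$, let $A_v$ be the set of vertices outside $T_v$ that have a neighbor in $T_v$. The *hyperedges* are the sets $A_v$ and the edges of $G$, viewed as two-element sets. Hyperedges of different origin are distinct even if they are equal as sets.

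In the language of [DP20, LS22], the components of the hierarchy are the whole graph and the light subtrees. Its low degree trees are formed by the edges from heavy vertices to their parents. We need only the following facts.

**Proposition 4.2.** *Each vertex has fewer than $b$ heavy children and at most $h$ light ancestors. Each $A_v$ consists of proper ancestors of $v$. The hyperedges have total size at most $(h+2)m$, and can be computed as sorted arrays in $O(mh\log n)$ time.*

*Proof.* The heavy children of $p$ have disjoint subtrees, each larger than $|T_p|/b$. Along a path from the root, each step to a light vertex divides the subtree size by at least $b$. This proves the first claim. We store with each vertex its heavy children and its light ancestors.

Suppose $u\in T_v$ is adjacent to $a\notin T_v$. Then $a$ is not a descendant of $u$, so it is an ancestor of $u$, and hence a proper ancestor of $v$. We therefore obtain all the sets $A_v$ as follows: for each edge $\{a,u\}$ with $a<u$, add $a$ to $A_v$ for every light ancestor $v$ of $u$ with $v>a$. This makes at most $hm$ insertions. Finally, sort and remove duplicates. ∎

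### 4.2 The Pieces for a Failure Set $D$

**Definition 4.3.** A *piece* is the vertex set of a component of $T\setminus D$, and its *top* is its vertex nearest the root. A piece with top $v$ is *minor* if $v$ is light and $T_v\cap D=\emptyset$, in which case it equals $T_v$. All other pieces are *major*, and $L$ denotes their union. A hyperedge $A_v$ is *dead* if $T_v\cap D\ne\emptyset$. All other hyperedges, including all edges of $G$, are *live*.

Since the root fails, the parent of every top is in $D$. For $u\notin D$, let $\mathrm{top}(u)$ be the top of the piece containing $u$. It can be found in $O(d)$ time: scan $D$ for the deepest ancestor of $u$, and take the ancestor of $u$ one level below it.

**Lemma 4.4.** *The following hold for every failure set $D$.*

1. *The major pieces can be cut into at most $(b+1)d$ intervals in total, and at most $hd$ hyperedges are dead. These intervals and hyperedges can be listed in sorted order in $O(d^2+(b+h)d\log n)$ time.*
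2. *If $T_v$ is a minor piece, then $A_v\subseteq L\cup D$.*
3. *If $A$ is live, then all vertices of $A\setminus D$ are connected in $G\setminus D$.*
4. *If $u,u'\in L$ are connected in $G\setminus D$, then there is a sequence $u=u_0,\dots,u_t=u'$ in $L$ in which any two consecutive vertices belong to a common live hyperedge $A\subseteq L\cup D$.*

*Proof.* (1) A piece is major exactly when its top is heavy or has a failed descendant. The heavy tops are the non-failed heavy children of failed vertices, so there are at most $(b-1)d$ of them. A top has a failed descendant exactly when its piece contains the parent of a failed vertex. There are at most $d$ such tops, found by at most $d$ evaluations of $\mathrm{top}$.

The piece with top $v$ is the interval $T_v$ minus the intervals $T_f$ for those $f\in D$ whose parent is in the piece. Each $f$ is used by at most one piece, so we get at most $bd+d$ intervals. The dead hyperedges are the sets $A_v$ with $v$ a light ancestor of a failed vertex. Sorting these lists gives the time bound.

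(2) Every vertex of $A_v$ is an ancestor of the failed parent of $v$. No vertex of a minor piece has a failed descendant.

(3) This is clear for an edge. If $A_v$ is live, then $T_v$ is connected, avoids $D$, and contains a neighbor of each vertex of $A_v$.

(4) Take a path from $u$ to $u'$ in $G\setminus D$, and list its vertices in $L$. Consider the subpath between two consecutive ones. If it is a single edge, that edge is the required hyperedge. Otherwise it enters a minor piece $T_v$, and by (2) it returns to $L$ as soon as it leaves $T_v$. Both of its ends then lie in the live hyperedge $A_v\subseteq L\cup D$. ∎

## 5 The Affiliated Structures

### 5.1 Blocks

A *block* is an interval of vertices of the form $[ib^j,(i+1)b^j)\subseteq[0,n)$ with integers $i,j\ge0$.

**Proposition 5.1.** *Each vertex lies in at most $h+1$ blocks. Each interval $I$ of vertices can be partitioned into $O(bh)$ blocks, in $O(h)$ time per block.*

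*Proof.* There are at most $h+1$ block sizes, and any two blocks are nested or disjoint. Partition $I$ into the maximal blocks it contains, found greedily from the left. If one of them has size $b^j$, the aligned interval of size $b^{j+1}$ around it is not contained in $I$, and so contains an endpoint of $I$. Hence each size occurs at most $2b$ times. ∎

### 5.2 Cyclic Walks

Order each hyperedge cyclically: its elements increase, and the smallest follows the largest.

**Definition 5.2 (Walks and owners).** Initially no pair $(x,a)$ of a block and a vertex has an owner. For each block $x$, process the hyperedges $A$ that meet $x$ in any order. The *walk of $A$ from $x$* visits the elements of $A$ in cyclic order, starting with the successor of $\max(A\cap x)$. At each visited vertex $a$:

- if $(x,a)$ has no owner, then $A$ becomes its *owner* and the walk stops;
- otherwise the walk continues, unless it has now visited $\min\{|A|,d_\star+1\}$ vertices.

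Let $W(x,A)$ be the set of visited vertices, with $W(x,A)=\emptyset$ if $A$ misses $x$. Define
$$c(x,a)=|\{A: a\in W(x,A)\}|.$$

We store two things.

- **(A)** For each block $x$, a sum tree on the vertices $a$ with $c(x,a)>0$. The entry for $a$ has weight $c(x,a)$ and records the owner of $(x,a)$.
- **(B)** The first and last vertex of every walk, in a search tree keyed by $(x,A)$. If $R$ is the cyclic interval of $[0,n)$ from the first to the last, then $W(x,A)=A\cap R$.

**Lemma 5.3.** *Structures (A) and (B) take $O(mh^2)$ space and can be built in $O(md_\star h^2\log n)$ time.*

*Proof.* A hyperedge $A$ meets at most $(h+1)|A|$ blocks. By Proposition 4.2 there are $O(mh^2)$ walks, and we can list their pairs $(x,A)$ by sorting. Each walk takes at most $d_\star+1$ steps of $O(\log n)$ time.

If $c(x,a)>0$, then the first walk from $x$ to visit $a$ took ownership of $(x,a)$. Each walk takes at most one pair. So (A) has at most as many entries as there are walks. ∎

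The next lemma is the only property of the walks needed for correctness.

**Lemma 5.4.** *Let $|D|\le d_\star$ and let $A$ be a hyperedge. Let $x_1,\dots,x_t$, with $t\ge2$, be disjoint blocks listed from left to right, each meeting $A$ and together covering $A\setminus D$. Put $x_{t+1}=x_1$. Then for each $1\le i\le t$, either $W(x_i,A)$ meets $x_{i+1}$, or $A$ owns $(x_i,a)$ for some $a\in D$.*

*Proof.* Consider the elements of $A$ strictly between $\max(A\cap x_i)$ and $\min(A\cap x_{i+1})$ in cyclic order. They lie in none of the blocks, so they are in $D$, and there are at most $\min\{|A|-1,d_\star\}$ of them. The length limit therefore allows the walk from $x_i$ to reach $x_{i+1}$. If the walk stops earlier, it has taken ownership of $(x_i,a)$ for one of these elements $a$. ∎

## 6 Update and Query Algorithms

This section completes the proof of the following tradeoff.

**Theorem 6.1.** *Let $2\le b\le n$ be an integer and $h=\lceil\log_b n\rceil$. There is a deterministic vertex-failure connectivity oracle with*

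- *$O(mh^2)$ space,*
- *$O(md_\star h^2\log n)$ preprocessing time,*
- *$O(d^2b^2h(b+h)\log n\log(bd))$ update time, and*
- *$O(d)$ query time.*

The space and preprocessing bounds follow from Proposition 4.2 and Lemma 5.3. Theorem 6.2 gives the update time, and Section 6.3 gives the query time.

*Proof of Theorem 1.1.* Put $t=\lceil\sqrt{\log^* n}\,\rceil$ and $b=\lceil n^{1/t}\rceil$. Then $h\le t$, so $h^2=O(\log^* n)$, and $b=n^{o(1)}$. Apply Theorem 6.1. The same choice works with any other slowly growing function in place of $\log^* n$. ∎

The last two rows of Table 1 use $b=2$ and $b=\lceil n^{\epsilon/4}\rceil$, where we may assume $\epsilon\le1$.

### 6.1 The Update Algorithm

Write $q=(b+h)d\log n\log(bd)$.

**Theorem 6.2.** *Given $D$, in $O(b^2hd\cdot q)$ time we can merge the major pieces into groups so that two vertices of $L$ share a group if and only if they are connected in $G\setminus D$.*

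Use Lemma 4.4(1) to list the dead hyperedges and the intervals $I_1<\dots<I_k$ that make up the major pieces. Partition each interval into blocks by Proposition 5.1, and let $X$ be the set of all these blocks. Then $k\le|X|=O(b^2hd)$.

We maintain a partition of $L$ into *groups*, initially the major pieces. Define
$$w(x,a)=|\{A\text{ live}: a\in W(x,A)\}|.$$
For $x\in X$, the operation $\mathrm{FindNeighbor}(x)$ returns an interval $I_j$ that lies outside the group of $x$ and contains a vertex $a$ with $w(x,a)>0$, or says that none exists. We prove the following in Section 6.2.

**Lemma 6.3.** *The groups can be initialized and maintained under merges in $O(kq)$ total time, so that the group of an interval is available in $O(1)$ time and $\mathrm{FindNeighbor}$ takes $O(q)$ time.*

The algorithm has two steps.

1. For every $x\in X$ and $a\in D$, look up the owner of $(x,a)$. If it is a live hyperedge $A$, say that $x$ *reports* $A$. For each reported hyperedge, merge the groups of all blocks that report it.
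2. For each $x\in X$ in turn: while $\mathrm{FindNeighbor}(x)$ returns an interval, merge the group of that interval with the group of $x$.

*Proof of Theorem 6.2.* Each piece is connected in $G\setminus D$, and both steps merge only groups that meet a common live hyperedge. By Lemma 4.4(3), every group stays within one component of $G\setminus D$.

For the converse, by Lemma 4.4(4) it suffices to take a live hyperedge $A\subseteq L\cup D$ and show that the blocks $x_1<\dots<x_t$ of $X$ meeting $A$ end in one group. Assume $t\ge2$. These blocks cover $A\setminus D$, so Lemma 5.4 applies. For each $i$, one of the following holds.

- The block $x_i$ reports $A$.
- We have $w(x_i,a)>0$ for some $a\in x_{i+1}$. Then $x_i$ and $x_{i+1}$ share a group once step 2 has finished with $x_i$.

If no block reports $A$, the second case joins the whole cycle. Otherwise it joins each non-reporting block to the first reporting block after it in cyclic order, and step 1 joins all the reporting blocks.

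Step 1 makes $|X|d$ lookups and sorts the reports by hyperedge, in $O(|X|d\log n)$ time. Each call in step 2 either causes a merge or finishes a block, so there are at most $k+|X|$ calls. With the setup and Lemma 6.3, the total time is $O(b^2hd\cdot q)$. ∎

### 6.2 Finding Neighbors: Proof of Lemma 6.3

Let $r\le hd$ be the number of dead hyperedges, and recall that $k\le(b+1)d$.

**The additional structures.** Label each interval $I_i$ with its group. For each dead $A$, and each set $Z$ that is a group or $L$ itself, keep a sum tree on the intervals $I_i\subseteq Z$ that meet $A$, ordered from left to right. The weight of $I_i$ is $|A\cap I_i|$, found by binary search in $A$. Only nonempty trees are stored, in a search tree keyed by $A$ and the name of $Z$.

For any interval $J$, we can now compute $|A\cap Z\cap J|$ in $O(\log n)$ time. The intervals $I_i$ inside $J$ contribute one range sum. At most two others meet $J$, and we handle those by binary search in $A$.

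To merge two groups, take the one with fewer intervals, relabel its intervals, and move them to the trees of the other. Inserting or moving one interval costs $O(1+r\log n)$. Each move at least doubles the number of intervals in its group, so an interval moves at most $\log_2k$ times. The total time is $O(kq)$.

**The FindNeighbor function.** Let $Z$ be the group of $x$. For $0\le j\le k$, put $Y_j=(I_1\cup\dots\cup I_j)\setminus Z$ and
$$\delta(j)=\sum_{a\in Y_j}w(x,a)=\sum_{a\in Y_j}c(x,a)-\sum_{A\text{ dead}}|W(x,A)\cap Y_j|.$$
Since $w\ge0$, the function $\delta$ is nondecreasing, and $\delta(0)=0$. If $\delta(k)=0$, there is no interval to return. Otherwise binary search finds the least $j$ with $\delta(j)>0$, and $I_j$ is a valid answer.

It remains to evaluate $\delta(j)$ for $j\ge1$. The sum of $c(x,a)$ consists of at most $k$ range sums in (A). For a dead $A$ that meets $x$, structure (B) gives a cyclic interval $R$ with $W(x,A)=A\cap R$. Hence
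$$W(x,A)\cap Y_j=A\cap(L\setminus Z)\cap\bigl(R\cap[0,\max I_j]\bigr).$$
The set $R\cap[0,\max I_j]$ is a union of at most two disjoint intervals $J$, and each contributes
$$|A\cap L\cap J|-|A\cap Z\cap J|.$$
One evaluation therefore takes $O((k+r)\log n)$ time. The binary search makes $O(\log(bd))$ evaluations, for a total of $O(q)$. ∎

**Remark 6.4.** The working memory of an update also fits in $O(mh^2)$ words. The trees of a dead hyperedge $A$ hold at most $2|A|$ entries, the reports come from distinct owned pairs, and $|X|\le n$.

### 6.3 The Query Algorithm

At the end of the update, flag the failed vertices. Choose one vertex of each group as its *representative*, and write it at the top of every major piece in that group. This writes $O(bd)$ cells, which are cleared when $D$ is discarded.

Given $u\notin D$, compute $v=\mathrm{top}(u)$ and test whether its piece is minor, in $O(d)$ time. Define $\mathrm{rep}(u)$ as follows.

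- If the piece is major, $\mathrm{rep}(u)$ is the representative written at $v$.
- If it is minor, scan $A_v$ for a vertex $a\notin D$, reading at most $d+1$ entries. If one is found, it is connected to $u$ and lies in $L$ by Lemma 4.4(2). Then $\mathrm{rep}(u)$ is the representative written at $\mathrm{top}(a)$.
- If it is minor and $A_v\subseteq D$, then $T_v$ is an entire component of $G\setminus D$. Set $\mathrm{rep}(u)=v$.

In each case $\mathrm{rep}(u)$ is a vertex of the component of $u$, and by Theorem 6.2 it depends only on that component. So $u$ and $u'$ are connected exactly when $\mathrm{rep}(u)=\mathrm{rep}(u')$. The query takes $O(d)$ time, which completes the proof of Theorem 6.1. ∎

## 7 Open Problems

1. Can $O(m)$ space and $\tilde O(d^2)$ update time be achieved together? Our space bound loses one factor $h$ to light ancestors and another to blocks.
2. Long and Saranurak ask whether fast matrix multiplication can speed up preprocessing. In our oracle, the factor $d_\star$ comes only from the length of the walks. Can their endpoints and the counts $c(x,a)$ be computed without taking every step?
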